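\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{{\rm i}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Elastic backscattering by a random potential]{A short proof of the
backscattering formula for elastic waves in a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time-harmonic elastic waves in three dimensions scattered by a
microlocally isotropic Gaussian potential of order $-m$. For
$m\in(\frac{14}5,3]$, a theorem of Li, Li, and Wang recovers the strength of
the potential from frequency averages of the backscattered far-field pattern of
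one realization. We give a short proof, which covers all $m\in(2,3]$. The
Fourier transform of almost every realization decays pointwise, and this makes
the Lippmann--Schwinger operator a contraction in a weighted supremum norm on
the Fourier side. All multiple scattering is then controlled by one
deterministic estimate, which is pointwise in the frequency and uniform in the
direction.
\end{abstract}

\maketitle

\section{Introduction}

When a scatterer has a complicated microstructure, it is natural to model it as
a random field and to look for its statistics. Often only one sample is
available, so the statistics must be extracted from the waves scattered by a
single realization. Averaging over frequencies then takes the place of
averaging over samples.

Lassas, P\"aiv\"arinta, and Saksman \cite{LPS} carried this out for the planar
Schr\"odinger equation with point sources; an elastic counterpart is in
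\cite{LLW22}. Caro, Helin, and Lassas \cite{CHL} introduced the plane wave data
used below and treated the three-dimensional Schr\"odinger equation with a
potential of order $-3$. Li, Li, and Wang \cite{LLW} extended their approach to
elastic waves and to the orders $-m$ with $m\in(\frac{14}5,3]$. Related results
concern an additional random source \cite{LLM}, polyharmonic waves \cite{LLWY},
and stability for the Schr\"odinger equation \cite{WXZ}, the last again under
the restriction $m>\frac{14}5$. A survey is given in \cite{Ma}.

Our purpose is to give a simpler proof of the main theorem of \cite{LLW}. The
displacement $\bm u$ satisfies
\begin{equation}\label{navier}
\mu\Delta\bm u+(\lambda+\mu)\nabla\nabla\cdot\bm u+\omega^2\bm u=\rho\bm u
\quad\text{in }\R^3,
\end{equation}
with frequency $\omega>0$ and Lam\'e constants such that $\mu>0$ and
$\lambda+2\mu>0$. The hypothesis on $\rho$ is that of \cite{LLW}.

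\begin{assumption}\label{as}
The potential $\rho$ is a real centered Gaussian random distribution supported
in a bounded domain $D\subset\R^3$. The operator $\mathcal C_\rho$ given by
$\langle\mathcal C_\rho\varphi,\psi\rangle
=\E[\langle\rho,\varphi\rangle\langle\rho,\psi\rangle]$ is a classical
pseudo-differential operator with principal symbol $\phi(x)|\xi|^{-m}$, where
$m\in(2,3]$ and $0\le\phi\in C_0^\infty(D)$. We call $\phi$ the microlocal
strength of $\rho$.
\end{assumption}

Put $c_{\rm p}=(\lambda+2\mu)^{-1/2}$, $c_{\rm s}=\mu^{-1/2}$,
$\kappa_{\rm p}=c_{\rm p}\omega$, and $\kappa_{\rm s}=c_{\rm s}\omega$. We write
$\bm u=\bm u^{inc}+\bm u^{sc}$, where $\bm u^{inc}$ is one of the plane waves
\begin{equation}\label{inc}
\bm u^{inc}_{\rm p}=\theta e^{\ii\kappa_{\rm p}x\cdot\theta},\qquad
\bm u^{inc}_{\rm s}=\theta^\perp e^{\ii\kappa_{\rm s}x\cdot\theta},
\end{equation}
and $\theta,\theta^\perp\in\mathbb S^2$ are orthogonal. The compressional part
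$\bm u^{sc}_{\rm p}=-\kappa_{\rm p}^{-2}\nabla\nabla\cdot\bm u^{sc}$ and the
shear part
$\bm u^{sc}_{\rm s}=\kappa_{\rm s}^{-2}\nabla\times\nabla\times\bm u^{sc}$ obey
the Kupradze--Sommerfeld radiation condition
\begin{equation}\label{rad}
(\partial_{|x|}-\ii\kappa_{\rm p})\bm u^{sc}_{\rm p}=o(|x|^{-1}),\qquad
(\partial_{|x|}-\ii\kappa_{\rm s})\bm u^{sc}_{\rm s}=o(|x|^{-1})
\end{equation}
as $|x|\to\infty$, uniformly in $\hat x=x/|x|$. The far-field patterns are
defined by
\[
\bm u^{sc}(x)=\frac{e^{\ii\kappa_{\rm p}|x|}}{|x|}
\bm u^\infty_{\rm p}(\hat x,\omega,\theta)
+\frac{e^{\ii\kappa_{\rm s}|x|}}{|x|}
\bm u^\infty_{\rm s}(\hat x,\omega,\theta)+O(|x|^{-2}).
\]
The Fourier transform is
$\hat f(\xi)=\mathcal Ff(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{as} holds, with any $m\in(2,3]$. Let
$\bm u^\infty_{\rm p}$ be generated by $\bm u^{inc}_{\rm p}$, and
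$\bm u^\infty_{\rm s}$ by $\bm u^{inc}_{\rm s}$. Then for every
$\theta\in\mathbb S^2$ and $\tau\ge0$, almost surely,
\begin{align}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\omega^m
\bm u^\infty_{\rm p}(-\theta,\omega,\theta)\cdot
\overline{\bm u^\infty_{\rm p}(-\theta,\omega+\tau,\theta)}\,d\omega
&=C_{\rm p}\hat\phi(2c_{\rm p}\tau\theta),\label{limp}\\
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\omega^m
\bm u^\infty_{\rm s}(-\theta,\omega,\theta)\cdot
\overline{\bm u^\infty_{\rm s}(-\theta,\omega+\tau,\theta)}\,d\omega
&=C_{\rm s}\hat\phi(2c_{\rm s}\tau\theta),\label{lims}
\end{align}
where $C_{\rm p}=2^{-m-4}\pi^{-2}c_{\rm p}^{4-m}$ and
$C_{\rm s}=2^{-m-4}\pi^{-2}c_{\rm s}^{4-m}$. Either family of limits, with
$(\tau,\theta)$ in a nonempty open set $\Theta\subset\R_+\times\mathbb S^2$,
determines $\phi$ almost surely.
\end{theorem}

For $m>\frac{14}5$ this is \cite[Theorem 1.1]{LLW}. The exceptional null set
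can also be chosen independently of $\theta$ and $\tau$; see
Remark \ref{null}.

In \cite{CHL,LLW,WXZ}, the potential is measured in Sobolev norms and the Born
series is divided into three parts. The first order term gives the limit. The
terms of order at least three are bounded by resolvent and product estimates,
which is where the restriction $m>\frac{14}5$ arises. These estimates are too
weak for the second order term. In \cite{LLW} that term occupies a separate
appendix, based on mollification, the singularities of the covariance kernel,
fourth moments, and integration over directions and frequencies.

We use instead the pointwise bound $|\hat\rho(\xi)|\le M(1+|\xi|)^{-a}$, valid
almost surely for $a<\frac m2$. The same weight passes through the whole Born
series and gives
\[
\bm u^\infty_{\rm p}(-\theta,\omega,\theta)
=-\frac{c_{\rm p}^2}{4\pi}\hat\rho(-2\kappa_{\rm p}\theta)\,\theta
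+O(\omega^{1-m+\delta})\quad\text{for every }\delta>0,
\]
and likewise for shear waves. The first term has typical size $\omega^{-m/2}$,
so the error is negligible as soon as $m>2$. The second order term needs no
special treatment, and no resolvent estimate or fractional Leibniz rule is
used. What remains is a law of large numbers for $\hat\rho$ along a ray.

The tools have a long history. Solving the Lippmann--Schwinger equation in
momentum space, with weights in the momentum transfer, goes back to Faddeev
\cite{F} and was used for backscattering by Eskin and Ralston \cite{ER}. These
authors handle the singular symbol of the resolvent with H\"older norms. We
remove the singularity by truncating the Green function, a device from
numerical analysis due to Vainikko \cite{V}; see also \cite{VGF} and, for
elasticity, \cite{BC}. For the first order term we follow the covariance
computation of \cite{CHL,LLW} and the classical subsequence proof of the strong
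law \cite{CL}. The contribution here is to observe that the random potential
fits the momentum space method, and to give a short form of that method for
elastic waves.

Section 2 solves the direct problem at high frequencies and estimates the error
of the Born approximation. Section 3 proves Theorem \ref{main}, and Section 4
contains closing remarks.

\section{The direct scattering problem}

We write $\jp\xi=1+|\xi|$. Constants implied by $\lesssim$ may depend on $D$,
$\lambda$, $\mu$, $\mathcal C_\rho$, and the exponents, but not on the
realization, the frequency, $\theta$, or $\tau$. Fix
$\gamma\in(\frac{3-m}2,\frac12)$. Since $m>2$, we can then fix $a$ and
$\epsilon$ with
\begin{equation}\label{par}
\max\Big\{\frac{m+1}3,\ \frac32-\gamma\Big\}<a<\frac m2,\qquad
0<\epsilon<3a-m-1.
\end{equation}
In particular, $1+\epsilon<a<\frac32$ and $m-2a<\frac13$.

The kernel of $\mathcal C_\rho$ is supported in $\overline D\times\overline D$,
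so its symbol is
$s(x,\eta)=e^{-\ii x\cdot\eta}\mathcal C_\rho(e^{\ii(\cdot)\cdot\eta})(x)$ and
vanishes for $x\notin\overline D$. By Assumption \ref{as},
\begin{equation}\label{symbol}
|s|+|\nabla_xs|\lesssim\jp\eta^{-m},\qquad
|s(x,\eta)-\phi(x)|\eta|^{-m}|\lesssim|\eta|^{-m-1}\quad(|\eta|\ge1).
\end{equation}
Since $\rho$ is real, the definition of $\mathcal C_\rho$ gives
\begin{equation}\label{cov}
\E\big[\hat\rho(\xi)\overline{\hat\rho(\eta)}\big]
=\int_{\R^3}s(x,\eta)e^{-\ii x\cdot(\xi-\eta)}dx.
\end{equation}

\begin{lemma}\label{decay}
Almost surely, $M:=\sup_{\xi\in\R^3}\jp\xi^a|\hat\rho(\xi)|<\infty$.
\end{lemma}

\begin{proof}
Let $h(\xi)=\jp\xi^a|\hat\rho(\xi)|$, and take $q>1$ with $q(\frac m2-a)>3$.
The variable $\hat\rho(\xi)$ is Gaussian, with
$\E|\hat\rho(\xi)|^2\lesssim\jp\xi^{-m}$ by \eqref{symbol} and \eqref{cov}.
Hence $\E\,h(\xi)^q\lesssim\jp\xi^{q(a-m/2)}$, which is integrable, and so
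$h\in L^q$ almost surely. Take $\varphi\in C_0^\infty(\R^3)$ equal to $1$ near
$\overline D$. Then $\hat\rho=(2\pi)^{-3}\hat\varphi*\hat\rho$, and
$\jp\xi\le\jp{\xi-\eta}\jp\eta$ gives $h\le(\jp\cdot^a|\hat\varphi|)*h$. The
right side is bounded by H\"older's inequality.
\end{proof}

The rest of this section is deterministic. We fix a realization with
$M<\infty$.

Since $a+\gamma>\frac32$, we have $\rho\in H^{-\gamma}(\R^3)$. For
$\bm v\in H^\gamma_{\rm loc}$, the product $\rho\bm v$ is therefore defined by
$\langle\rho\bm v,\varphi\rangle=\langle\rho,\varphi\bm v\rangle$. It is
supported in $\overline D$ and depends only on $\bm v$ near $\overline D$. For
$\bm v\in H^\gamma(\R^3)$, Parseval's formula gives
\begin{equation}\label{prod}
\widehat{\rho\bm v}(\xi)
=(2\pi)^{-3}\int_{\R^3}\hat\rho(\xi-\eta)\hat{\bm v}(\eta)\,d\eta.
\end{equation}
This is bounded in $\xi$, by the Cauchy--Schwarz inequality and
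\[
\jp{\xi-\eta}^{-2a}\jp\eta^{-2\gamma}
\le\jp{\xi-\eta}^{-2a-2\gamma}+\jp\eta^{-2a-2\gamma}.
\]
Inserting a cutoff, we see that $\widehat{\rho\bm v}$ is bounded for every
$\bm v\in H^\gamma_{\rm loc}$.

We solve \eqref{navier}--\eqref{rad} in $H^\gamma_{\rm loc}$, in the sense of
distributions. The solutions in \cite{LLW} belong to $W^{\gamma',q}_{\rm loc}$
with $q>2$ and $\gamma'>\frac{3-m}2$. This space lies in $H^\gamma_{\rm loc}$
if we choose $\gamma<\gamma'$, so at high frequencies they coincide with the
solutions below.

\begin{theorem}\label{direct}
There is $\omega_0=\omega_0(M)\ge1$ with the following property. Let
$\omega\ge\omega_0$, and let $\bm u^{inc}=\bm pe^{\ii x\cdot\zeta}$ be either
wave in \eqref{inc}. Then \eqref{navier}--\eqref{rad} has a unique solution
$\bm u\in H^\gamma_{\rm loc}$, and
\begin{equation}\label{born}
\big|\widehat{\rho\bm u}(\xi)-\hat\rho(\xi-\zeta)\bm p\big|
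\lesssim M^2\omega^{1-a+\epsilon}\jp{\xi-\zeta}^{-a},\qquad\xi\in\R^3.
\end{equation}
\end{theorem}

The proof needs one estimate for the Green tensor
\begin{equation}\label{green}
\bm G=c_{\rm s}^2\Phi_{\kappa_{\rm s}}\bm I
+\omega^{-2}\nabla\nabla^\top(\Phi_{\kappa_{\rm s}}-\Phi_{\kappa_{\rm p}}),
\qquad\Phi_\kappa(x)=\frac{e^{\ii\kappa|x|}}{4\pi|x|}.
\end{equation}
We use the following classical facts about the homogeneous medium (cf.\
\cite{K}). For a compactly supported distribution $\bm f$, the field
$\bm v=\bm G*\bm f$ is the unique solution of
$\mu\Delta\bm v+(\lambda+\mu)\nabla\nabla\cdot\bm v+\omega^2\bm v=-\bm f$ that
satisfies the radiation condition. It is smooth off the support of $\bm f$, and
its compressional and shear far-field patterns are
\begin{equation}\label{far}
\frac{c_{\rm p}^2}{4\pi}\hat x\hat x^\top\hat{\bm f}(\kappa_{\rm p}\hat x),
\qquad
\frac{c_{\rm s}^2}{4\pi}(\bm I-\hat x\hat x^\top)
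\hat{\bm f}(\kappa_{\rm s}\hat x).
\end{equation}

Take $\chi\in C_0^\infty(\R)$ equal to $1$ on $[0,1+\operatorname{diam}D]$.
Define $\bm G_\chi$ by \eqref{green} with $\chi(|x|)\Phi_\kappa(x)$ in place of
$\Phi_\kappa(x)$, and let $\bm g=\mathcal F\bm G_\chi$. Since
$\bm G_\chi=\bm G$ for $|x|<1+\operatorname{diam}D$,
\begin{equation}\label{trunc}
\bm G*\bm f=\mathcal F^{-1}(\bm g\hat{\bm f})\quad\text{near }\overline D,
\quad\text{whenever }\operatorname{supp}\bm f\subset\overline D.
\end{equation}

\begin{lemma}\label{kernel}
For $\omega\ge1$,
\begin{gather}
|\bm g(\eta)|\lesssim\frac1{|\eta|}
\Big(\frac1{\jp{|\eta|-\kappa_{\rm p}}}+\frac1{\jp{|\eta|-\kappa_{\rm s}}}\Big),
\label{gpoint}\\
\sup_{\xi\in\R^3}\int_{\R^3}\jp{\xi-\eta}^{-a}|\bm g(\eta)|\,d\eta
\lesssim\omega^{1-a+\epsilon}.\label{gint}
\end{gather}
\end{lemma}

\begin{proof}
Put $r=|\eta|$ and $S[\psi]=\int_0^\infty\psi(t)\sin(rt)\,dt$. In polar
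coordinates, the Fourier transform of $\psi(|x|)/(4\pi|x|)$ is seen to be
$S[\psi]/r$. Take
$\psi(t)=\chi(t)(e^{\ii\kappa_{\rm s}t}-e^{\ii\kappa_{\rm p}t})$. As
$\psi(0)=0$, two integrations by parts give $-r^2S[\psi]=S[\psi'']$. Therefore
\[
r\,\bm g(\eta)=c_{\rm s}^2\,S[\chi e^{\ii\kappa_{\rm s}t}]\,\bm I
+S[\omega^{-2}\psi'']\,\frac{\eta\eta^\top}{r^2}.
\]
Both coefficients are sums of terms $S[\beta e^{\ii\kappa t}]$, where
$\kappa\in\{\kappa_{\rm p},\kappa_{\rm s}\}$ and $\beta$ is $c_{\rm s}^2\chi$
or $\pm\omega^{-2}(\partial_t+\ii\kappa)^2\chi$. These functions $\beta$ are
supported in $\operatorname{supp}\chi$ and bounded in $C^1$, uniformly for
$\omega\ge1$. The trivial bound and one integration by parts give
\[
\Big|\int_0^\infty\beta(t)e^{\ii(\kappa\pm r)t}dt\Big|
\lesssim\jp{\kappa\pm r}^{-1}\le\jp{r-\kappa}^{-1},
\]
which proves \eqref{gpoint}.

Next, $\int_{\mathbb S^2}|y-z|^{-a}dS(z)$ is bounded for $y\in\R^3$, because
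$a<2$ and $|y-z|\ge\frac12|y'-z|$ for a point $y'\in\mathbb S^2$ nearest to
$y$. By scaling, $\int_{|\eta|=r}\jp{\xi-\eta}^{-a}dS(\eta)\lesssim r^{2-a}$.
Also $\jp{r-\kappa}^{-1}\le|r-\kappa|^{\epsilon-1}$. Thus each term of
\eqref{gpoint} contributes to \eqref{gint} at most a constant times
\[
\int_0^\infty r^{1-a}|r-\kappa|^{\epsilon-1}dr
=\kappa^{1-a+\epsilon}\int_0^\infty t^{1-a}|t-1|^{\epsilon-1}dt.
\]
The last integral is finite since $\epsilon>0$ and $1+\epsilon<a<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Let $\bm F_0(\xi)=\hat\rho(\xi-\zeta)\bm p$, the Fourier transform of
$\rho\bm u^{inc}$. Consider the Lippmann--Schwinger equation in the form
\begin{equation}\label{LS}
\bm F=\bm F_0-\mathcal K\bm F,\qquad
(\mathcal K\bm F)(\xi):=(2\pi)^{-3}\int_{\R^3}
\hat\rho(\xi-\eta)\bm g(\eta)\bm F(\eta)\,d\eta.
\end{equation}
We use the supremum norm and the stronger norm
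$\|\bm F\|_\zeta=\sup_\xi\jp{\xi-\zeta}^a|\bm F(\xi)|$. One of $\jp{\xi-\eta}$
and $\jp{\eta-\zeta}$ is at least $\frac12\jp{\xi-\zeta}$, so
\begin{equation}\label{split}
\jp{\xi-\eta}^{-a}\jp{\eta-\zeta}^{-a}
\le2^a\jp{\xi-\zeta}^{-a}\big(\jp{\xi-\eta}^{-a}+\jp{\eta-\zeta}^{-a}\big).
\end{equation}
By \eqref{gint} and \eqref{split}, the operator norm of $\mathcal K$ is at most
$CM\omega^{1-a+\epsilon}$ for both norms. Choose $\omega_0$ so that this is at
most $\frac12$ for $\omega\ge\omega_0$. Then \eqref{LS} has exactly one bounded
solution, the Born series $\bm F=\sum_{j\ge0}(-\mathcal K)^j\bm F_0$. Since
$\|\bm F_0\|_\zeta=M$,
\[
\|\bm F-\bm F_0\|_\zeta\lesssim M^2\omega^{1-a+\epsilon}.
\]
It remains to show that there is a unique solution $\bm u$, and that
$\widehat{\rho\bm u}=\bm F$.

For existence, let $\bm w=\mathcal F^{-1}(\bm g\bm F)$. It belongs to
$H^\gamma(\R^3)$ by \eqref{gpoint}, because $\bm F$ is bounded and
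$\gamma<\frac12$. The distribution $\bm f=\rho(\bm u^{inc}-\bm w)$ is supported
in $\overline D$, and $\hat{\bm f}=\bm F_0-\mathcal K\bm F=\bm F$ by
\eqref{prod}. Put $\bm u=\bm u^{inc}-\bm G*\bm f$. This field is smooth off
$\overline D$, and it equals $\bm u^{inc}-\bm w$ near $\overline D$ by
\eqref{trunc}. Hence $\bm u\in H^\gamma_{\rm loc}$ and $\rho\bm u=\bm f$, so
$\bm u$ solves \eqref{navier}--\eqref{rad}.

Conversely, let $\bm u\in H^\gamma_{\rm loc}$ be any solution and put
$\bm f=\rho\bm u$. Then $\hat{\bm f}$ is bounded, and
$\bm u=\bm u^{inc}-\bm G*\bm f$ by uniqueness in the homogeneous medium.
Multiplying by $\rho$ and using \eqref{trunc} and \eqref{prod}, we find that
$\hat{\bm f}$ solves \eqref{LS}. Thus $\hat{\bm f}=\bm F$, which determines
$\bm u$.
\end{proof}

\section{The inverse scattering problem}

We treat the two types of waves together. Let
\[
(c,\bm p,\bm P)=(c_{\rm p},\theta,\theta\theta^\top)\quad\text{or}\quad
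(c_{\rm s},\theta^\perp,\bm I-\theta\theta^\top),
\]
and write $\bm u^\infty(\omega)$ for
$\bm u^\infty_{\rm p}(-\theta,\omega,\theta)$ or
$\bm u^\infty_{\rm s}(-\theta,\omega,\theta)$, respectively. In both cases
$\zeta=c\omega\theta$, $|\bm p|=1$, and $\bm P\bm p=\bm p$. Define
\[
X(\omega)=\hat\rho(-2c\omega\theta),\qquad\omega\in\R.
\]
For $\omega\ge\omega_0$, the identity $\bm u^{sc}=-\bm G*(\rho\bm u)$ and
\eqref{far} give
\begin{equation}\label{dec}
\bm u^\infty(\omega)=-\frac{c^2}{4\pi}\big(X(\omega)\bm p+\bm b(\omega)\big),
\qquad
\bm b(\omega):=\bm P\big(\widehat{\rho\bm u}(-\zeta)
-\hat\rho(-2\zeta)\bm p\big).
\end{equation}
Here $X$ is the first order part, and $\bm b$ contains all orders from the
second on. The function $\bm b$ is measurable in $\omega$, as each term of the
Born series is.

\subsection{The first order far-field patterns}

\begin{theorem}\label{first}
For every $\theta\in\mathbb S^2$ and $\tau\ge0$, almost surely,
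\[
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\omega^mX(\omega)
\overline{X(\omega+\tau)}\,d\omega=(2c)^{-m}\hat\phi(2c\tau\theta).
\]
\end{theorem}

\begin{proof}
Let $R(\omega,\nu)=\E[X(\omega)\overline{X(\nu)}]$ for $\omega,\nu\in\R$. By
\eqref{symbol} and \eqref{cov},
\begin{equation}\label{mean}
\lim_{\omega\to\infty}\omega^mR(\omega,\omega+\tau)
=(2c)^{-m}\hat\phi(2c\tau\theta),
\end{equation}
locally uniformly in $(\tau,\theta)$. It therefore suffices to prove that
$Z(Q)/Q\to0$ almost surely, where
\[
Z(Q)=\int_0^QY(\omega)\,d\omega,\qquad
Y(\omega)=\omega^m\big(X(\omega)\overline{X(\omega+\tau)}
-R(\omega,\omega+\tau)\big).
\]

The trivial bound and one integration by parts in \eqref{cov} give
$|R(\omega,\nu)|\lesssim\jp\nu^{-m}\jp{\omega-\nu}^{-1}$. Since $|R|$ is
symmetric, it follows that
\[
|R(\omega,\nu)|\lesssim\jp\omega^{-m/2}\jp\nu^{-m/2}\jp{\omega-\nu}^{-1}.
\]
Apply Wick's formula for the expectation of a product of four centered jointly
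Gaussian variables, and use $\overline{X(\omega)}=X(-\omega)$. For
$\omega,\nu\ge0$ this gives
\[
\E\big[Y(\omega)\overline{Y(\nu)}\big]=(\omega\nu)^m
\big(R(\omega,\nu)R(\nu+\tau,\omega+\tau)
+R(\omega,-\nu-\tau)R(-\nu,\omega+\tau)\big).
\]
As $\omega+\nu+\tau\ge|\omega-\nu|$, the modulus of the right side is
$\lesssim\jp{\omega-\nu}^{-2}$. Integration over $[0,Q]^2$ yields
\begin{equation}\label{var}
\E|Z(Q)|^2\lesssim Q.
\end{equation}
Thus $\sum_{n\ge1}|Z(n^2)/n^2|^2$ has finite expectation, and $Z(n^2)/n^2\to0$
almost surely. Finally, Lemma \ref{decay} and $m-2a<\frac13$ give
$|Y(\omega)|\lesssim(1+M^2)\jp\omega^{1/3}$. Hence, for
$n^2\le Q\le(n+1)^2$,
\[
|Z(Q)-Z(n^2)|\lesssim(1+M^2)n^{5/3}=o(n^2).\qedhere
\]
\end{proof}

\subsection{The higher order far-field patterns}

No further estimate is needed. Taking $\xi=-\zeta$ in \eqref{born} and
recalling Lemma \ref{decay}, we have
\begin{equation}\label{rem}
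|\bm b(\omega)|\lesssim M^2\omega^{1-2a+\epsilon},\qquad
|X(\omega)|\lesssim M\omega^{-a}
\end{equation}
for all $\omega\ge\omega_0$ and all directions and polarizations.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a realization with $M<\infty$. By \eqref{dec}, \eqref{rem}, and
$1-2a+\epsilon<-a$,
\[
\omega^m\bm u^\infty(\omega)\cdot\overline{\bm u^\infty(\omega+\tau)}
=\frac{c^4}{16\pi^2}\,\omega^mX(\omega)\overline{X(\omega+\tau)}
+O(\omega^{m+1-3a+\epsilon})
\]
as $\omega\to\infty$, with a constant depending on $M$. The error tends to zero
by \eqref{par}. Averaging over $[Q,2Q]$ and applying Theorem \ref{first}, we
obtain \eqref{limp} and \eqref{lims}, since
$\frac{c^4}{16\pi^2}(2c)^{-m}=2^{-m-4}\pi^{-2}c^{4-m}$.

Almost surely, these limits hold at all points of a fixed countable dense
subset of $\Theta$. By continuity they determine $\hat\phi$ on a nonempty open
subset of $\R^3$. As $\phi$ has compact support, $\hat\phi$ is real analytic.
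It is therefore determined everywhere, and so is $\phi$.
\end{proof}

\begin{remark}\label{null}
One null set serves for all $(\tau,\theta)$. Since \eqref{rem} holds whenever
$M<\infty$, we need only consider the average in Theorem \ref{first},
\[
A(Q,\tau,\theta)=\int_1^2(Qt)^mX(Qt)\overline{X(Qt+\tau)}\,dt.
\]
On the $L^2$ closure of the polynomials of degree at most two in jointly
Gaussian variables, all $L^q$ norms with $2\le q<\infty$ are equivalent
\cite[Chapter 5]{J}. Hence \eqref{var} gives $\E|A-\E A|^{22}\lesssim Q^{-11}$.
Choose an $n^{-2}$-net of $B_n=[n,n+1]\times[0,n]\times\mathbb S^2$ with
$O(n^9)$ points. Since $\sum n^{9-11}<\infty$, the maximum of $|A-\E A|$ over
the $n$th net tends to zero almost surely. Differentiating
$\hat\rho=(2\pi)^{-3}\hat\varphi*\hat\rho$ gives
$|\nabla\hat\rho(\xi)|\lesssim M\jp\xi^{-a}$, so the Lipschitz constant of $A$
on $B_n$ is $\lesssim M^2n^{1+m-2a}\le M^2n^{4/3}$. Moving to the nearest point
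of the net therefore changes $A$ by $o(1)$. The claim now follows from the
local uniformity in \eqref{mean} and the continuity of $\hat\phi$.
\end{remark}

\section{Conclusion}

We have proved the recovery formulas of \cite{LLW} for compressional and shear
waves in the whole range $m\in(2,3]$ of Assumption \ref{as}. Probability enters
only through the decay of $\hat\rho$ and the law of large numbers for the first
order term. Multiple scattering is handled by \eqref{gint} and \eqref{split}.
The latter expresses that a backscattered wave must undergo at least one large
change of momentum, at which $\hat\rho$ is small.

The method stops at $m=2$. For $m\le2$ the available exponents $a$ are less
than $1$, and the integral in \eqref{gint} diverges. We make no claim about
that range, or about the direct problem at low frequencies, which plays no part
in Theorem \ref{main}.

\begin{thebibliography}{99}

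\bibitem{BC}
J. A. Barcel\'o and C. Castro, Numerical approximation of the scattering
amplitude in elasticity, arXiv:2105.05741.

\bibitem{CHL}
P. Caro, T. Helin, and M. Lassas, Inverse scattering for a random potential,
Anal. Appl., 17 (2019), 513--567.

\bibitem{CL}
H. Cram\'er and M. R. Leadbetter, Stationary and Related Stochastic Processes,
Wiley, New York, 1967.

\bibitem{ER}
G. Eskin and J. Ralston, The inverse backscattering problem in three
dimensions, Comm. Math. Phys., 124 (1989), 169--215.

\bibitem{F}
L. D. Faddeev, Mathematical Aspects of the Three-Body Problem in the Quantum
Scattering Theory, Israel Program for Scientific Translations, Jerusalem, 1965.

\bibitem{J}
S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, Cambridge,
1997.

\bibitem{K}
V. D. Kupradze, T. G. Gegelia, M. O. Basheleishvili, and T. V. Burchuladze,
Three-Dimensional Problems of the Mathematical Theory of Elasticity and
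Thermoelasticity, North-Holland, Amsterdam, 1979.

\bibitem{LPS}
M. Lassas, L. P\"aiv\"arinta, and E. Saksman, Inverse scattering problem for a
two dimensional random potential, Comm. Math. Phys., 279 (2008), 669--703.

\bibitem{LLW22}
Jianliang Li, P. Li, and X. Wang, Inverse elastic scattering for a random
potential, arXiv:2007.05790.

\bibitem{LLW}
Jianliang Li, P. Li, and X. Wang, Inverse random potential scattering for
elastic waves, arXiv:2102.07062, version of February 2021.

\bibitem{LLWY}
Jianliang Li, P. Li, X. Wang, and G. Yang, Inverse random potential scattering
for the polyharmonic wave equation using far-field patterns, arXiv:2407.15681.

\bibitem{LLM}
Jingzhi Li, H. Liu, and S. Ma, Determining a random Schr\"odinger operator:
both potential and source are random, Comm. Math. Phys., 381 (2021), 527--556.

\bibitem{Ma}
S. Ma, On recent progress of single-realization recoveries of random
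Schr\"odinger systems, arXiv:2005.10670.

\bibitem{V}
G. Vainikko, Fast solvers of the Lippmann--Schwinger equation, in Direct and
Inverse Problems of Mathematical Physics, Kluwer, Dordrecht, 2000, 423--440.

\bibitem{VGF}
F. Vico, L. Greengard, and M. Ferrando, Fast convolution with free-space
Green's functions, J. Comput. Phys., 323 (2016), 191--203.

\bibitem{WXZ}
T. Wang, X. Xu, and Y. Zhao, Stability for the inverse random potential
scattering problem, arXiv:2512.21814.

\end{thebibliography}

\end{document}
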